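\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Near-optimal multi-frequency entangling gates for long trapped-ion chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multi-frequency driving can apply an arbitrary Ising coupling matrix $J$ to $N$ trapped ions in one gate, but the duration and Rabi frequency that this requires have been known only from numerical optimization. Here we derive both for the transverse modes of a long equidistant Coulomb chain in the Lamb-Dicke model. Every Ising gate can be realized exactly, for any initial optical phase, in a time $\tau$ linear in $N$ with Rabi frequency $O(N^{3/4}/\eta\tau)$. For almost all gates this is optimal within a factor $O(\sqrt{\ln N})$, and below a threshold time linear in $N$ the required Rabi frequency rises by a factor of at least order $N^{5/4}$. For durations of order $N\ln N$ or longer, a semidefinite program gives the optimal Rabi frequency of each individual gate on the inner ions within the same logarithmic factor. This establishes the conjectured nuclear-norm scaling, up to that factor, for nonnegative couplings, and corrects it for couplings of mixed sign.
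\end{abstract}

\maketitle

\section*{I. Introduction}

Entangling gates between trapped ions rely on a spin-dependent force that moves the vibrational modes around closed paths in phase space~\cite{SM,Milburn}. In a long chain all modes take part, and amplitude, phase and frequency modulation were developed to close their paths together. Cai \emph{et al.}~\cite{Cai} reviewed these schemes as special cases of the multi-frequency method~\cite{Shapira}. They argued from a count of parameters that any coupling matrix is reachable with individual control, and proposed to minimize the largest Rabi frequency. Insensitivity to the optical phase~\cite{Steane,Wang} enters that framework as additional constraints.

The resulting optimization is nonconvex. For a single ion pair it reduces to an eigenvalue problem, and power bounds are known~\cite{Blumel}. For general couplings, exact pulses can be found one ion~\cite{EASE} or one pair~\cite{Diaz} at a time, without a guarantee on the power. Global drives can be combined with spin echoes~\cite{Orozco}, and numerical synthesis has reached $N=1000$ without certified optimality~\cite{Huang}. The closest work is that of Peleg \emph{et al.}~\cite{Peleg}. From numerical solutions they inferred a minimal gate time proportional to $N$, and conjectured that the total Rabi frequency obeys
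\begin{equation}
\Big(\sum_i\Omega_i^2\Big)^{1/2}\propto\frac{\sqrt{N\,\|\,|J|\,\|_*}}{\eta\tau}.
\label{conj}
\end{equation}
Here $\|\cdot\|_*$ is the nuclear norm and $|J|$ is the matrix of absolute values of the couplings.

In this article, we replace these empirical laws by proved upper and lower bounds. Section II sets up the model and states the results. Section III derives the lower bounds from a sum rule obeyed by every closed pulse. Section IV builds pulses that use a finite fraction of the modes in parallel, and Section V makes the resulting gates exact. Section VI proves the properties of the normal modes on which the other sections rely. We end with the limitations and an outlook.

\section*{II. Basics of the Multi-frequency Gate}

\subsection*{Hamiltonian and constraints}

We use the Lamb-Dicke Hamiltonian of Ref.~\cite{Cai} ($\hbar=1$),
\begin{equation}
\hat H=\sum_i\Big[f_{{\rm car},i}+f_i\sum_m\eta_{i,m}\big(\hat a_me^{-i\omega_mt}+{\rm h.c.}\big)\Big]\hat\sigma_i ,
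\end{equation}
where $\hat\sigma_i$ is $\hat\sigma_i^x$ or $\hat\sigma_i^z$. The force and the carrier are the two quadratures of a complex drive,
\begin{equation}
f_i+if_{{\rm car},i}=e^{i\phi}z_i(t),\quad z_i=\sum_n\Omega_{n,i}e^{-2\pi int/\tau},
\end{equation}
with $0\le t\le\tau$ and a common initial phase $\phi$. The number of tones is not restricted. The Rabi frequency of ion $i$ is defined by $\Omega_i^2=\sum_n|\Omega_{n,i}|^2=\tau^{-1}\int|z_i|^2dt$.

Let $\tilde f(\nu)=\int fe^{i\nu t}dt$. A pulse is \emph{closed} if $\eta_{i,m}\tilde f_i(\omega_m)=0$ for all $i,m$. Apart from the carrier rotations, it then implements $\hat U_\Theta=\exp(i\sum_{i<j}\Theta_{ij}\hat\sigma_i\hat\sigma_j)$. The Magnus expansion gives $\Theta_{ij}=B_{ij}(f_i,f_j)$, where
\begin{multline}
B_{ij}(z,z')=\re\sum_m\eta_{i,m}\eta_{j,m}\\
\times\iint z(t)\,z'(t')^*\sin(\omega_m|t-t'|)\,dt\,dt'.
\label{B}
\end{multline}
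If $\tilde z'(\pm\omega)=0$, the convolution of $z'$ with $\sin\omega|t|$ has compact support and solves $\ddot u+\omega^2u=2\omega z'$. For closed waveforms, Parseval's identity therefore yields
\begin{equation}
\begin{split}
B_{ij}(z,z')&=\re\int\frac{d\nu}{2\pi}\,G_{ij}(\nu)\,\tilde z(\nu)\tilde z'(\nu)^*,\\
G_{ij}(\nu)&=\sum_m\eta_{i,m}\eta_{j,m}\Big(\frac1{\omega_m-\nu}+\frac1{\omega_m+\nu}\Big).
\end{split}
\label{G}
\end{equation}
We write $\rho(\nu)$ for the distance from $\nu$ to the nearest $\pm\omega_m$.

\subsection*{The equidistant chain}

For $N$ ions of mass $M$ and spacing $\ell$, the transverse frequencies are $\omega_m^2=\omega_x^2-\omega_c^2E_m$, with $\omega_c^2=e^2/4\pi\epsilon_0M\ell^3$. The $E_m$ and the mode vectors $b_{i,m}$ are the eigenvalues and eigenvectors of the Coulomb matrix $L$,
\begin{equation}
x^TLx=\sum_{i<j}\frac{(x_i-x_j)^2}{|i-j|^3},\qquad 0\le E_m<4.21 .
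\end{equation}
We assume $\omega_x\ge3\omega_c$, so that $\omega_m^2>\omega_x^2/2$, and we have $\eta_{i,m}=\eta\,b_{i,m}\sqrt{\omega_x/\omega_m}$. The bandwidth scale, the inverse mean mode spacing, and the distance to the nearer end of the chain are denoted by
\begin{equation}
W=\frac{\omega_c^2}{\omega_x},\quad T_0=\frac NW,\quad d_i=\min(i,N+1-i).
\end{equation}
In this notation $G(\nu)=-(2\eta^2/W)(L-E)^{-1}$ with $E=(\omega_x^2-\nu^2)/\omega_c^2$.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, $X\asymp Y$ means $cY\le X\le CY$, and $N$ exceeds an absolute constant. Section VI proves three properties of the chain.

(P1) Every unit eigenvector of $L$ obeys $b_{i,m}^2\le C/d_i$.

(P2) There is a set $\mathcal M$ of modes, made of at least $cN$ disjoint triples, such that every ion has $b_{i,m}^2\ge1/10N$ in at least two modes of every triple.

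(P3) There is an interval $I$ of positive frequencies that contains the $cW$-neighborhood of the modes in $\mathcal M$. In $I$ the mode frequencies are simple and at least $c/T_0$ apart, and $|G_{ij}(\nu)|\le C\eta^2/N\rho(\nu)$. In particular, $b_{i,m}^2\le C/N$ for $\omega_m\in I$.

\subsection*{Cost of a coupling matrix}

Coupling matrices are real and symmetric with zero diagonal. For $\gamma=(\gamma_1,\dots,\gamma_N)$ we write $J\prec\gamma$ if there are positive semidefinite $X,Y$ with
\begin{equation}
J_{ij}=X_{ij}-Y_{ij}\ \ (i\ne j),\qquad X_{ii}+Y_{ii}\le\gamma_i .
\end{equation}
This relation passes to principal submatrices. Also, $J\prec\gamma$ and $J'\prec\gamma'$ imply $J\pm J'\prec\gamma+\gamma'$.

The smallest possible $\max_i\gamma_i$ is the value $\Gamma(J)$ of a semidefinite program. It is the $\gamma_2$ factorization norm~\cite{LS} with the diagonal left free. The smallest $\sum_i\gamma_i$ lies between $\|J\|_*/2$ and $\|J\|_*$. For the upper value, take $X,Y$ to be the positive and negative parts of $J$. For the lower value, note that both $X-Y$ and its diagonal have nuclear norm at most $\sum_i\gamma_i$.

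\subsection*{Results}

We call a pulse \emph{robust} if, for every $\phi$, it is closed, has zero carrier area, and gives the same $\Theta$.

\textbf{Result 1.} Every closed pulse, of any duration, satisfies $\Theta\prec\gamma$ with $\gamma_i=C\ln N\,(\eta\tau\Omega_i)^2/d_i$.

\textbf{Result 2.} If $\tau\ge CT_0\ln N$ and $J\prec\gamma$, there is a robust pulse with $\Theta=J$ and $\Omega_i^2\le CN\gamma_i/(\eta\tau)^2$ for all $i$.

\textbf{Result 3.} If $\tau\ge CT_0$, every $\hat U_J$ is realized exactly, up to a global phase, by a robust pulse with
\begin{equation}
\max_i\Omega_i\le CN^{3/4}/\eta\tau .
\label{R3}
\end{equation}
The pulse is obtained from at most $2N$ linear systems. Conversely, for all but a fraction $2^{-cN^2}$ of the gates $\hat U_J$, every closed pulse of any duration has $\max_i\Omega_i\ge cN^{3/4}/(\eta\tau\sqrt{\ln N})$.

\textbf{Result 4.} If $\tau\le cT_0$, every closed pulse satisfies $|\Theta_{ij}|\le C\eta^2\tau\,\Omega_i\Omega_j/(W|i-j|^3)$.

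Results 1 and 2 solve the optimization posed in Ref.~\cite{Cai} up to a logarithm. Let $J$ be supported on the ions with $d_i\ge N/10$, and let $\tau\ge CT_0\ln N$. Minimizing over closed pulses with $\Theta=J$, we have
\begin{align}
\frac{cN\Gamma(J)}{\ln N}&\le(\eta\tau)^2\min\max_i\Omega_i^2\le CN\Gamma(J),\label{maxlaw}\\
\frac{cN\|J\|_*}{\ln N}&\le(\eta\tau)^2\min\sum_i\Omega_i^2\le CN\|J\|_*.\label{nuclaw}
\end{align}
The upper bounds hold without the restriction on the support.

\section*{III. Limits Set by Closing the Trajectories}

\subsection*{A sum rule for closed pulses}

Let $h$ be a complex waveform of duration $\tau$ whose transform vanishes at distinct real points $\nu_1,\dots,\nu_n$. Let $\langle\cdot\rangle$ be the average over $\nu$ with weight proportional to $|\tilde h(\nu)|^2$. Then for every $r>0$,
\begin{equation}
\Big\langle\prod_{l=1}^n\Big(1+\frac{r^2}{(\nu-\nu_l)^2}\Big)\Big\rangle\le e^{r\tau}.
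\label{sum}
\end{equation}

To prove this, place $h$ on $[0,\tau]$. The function $F(w)=\tilde h(w-ir/2)$ belongs to the Hardy space $H^2$ of the upper half-plane, and $\|F\|^2\le e^{r\tau}\|\tilde h\|^2$. Divide it by the Blaschke product $\prod_l(w-\nu_l-ir/2)/(w-\nu_l+ir/2)$. The quotient is in $H^2$ with the same norm, and its $L^2$ norm on any horizontal line is no larger~\cite{Duren}. On the line $w=\nu+ir/2$ this statement is Eq.~(\ref{sum}).

Two consequences are needed. The choice $r=1/\tau$ gives
\begin{equation}
\Big\langle\sum_l(\nu-\nu_l)^{-2}\Big\rangle\le(e-1)\tau^2 .
\label{sum2}
\end{equation}
Next let $n(r)$ count the zeros within $r$ of $\nu$. The product in Eq.~(\ref{sum}) is at least $2^{n(r)}$, so Jensen's inequality gives $\langle n(r)\rangle\le\min(n,r\tau/\ln2)$. Now use
\begin{equation*}
\sum_l\frac1{|\nu-\nu_l|}\le\frac1\tau\sum_l\frac1{(\nu-\nu_l)^2}+\int_{1/\tau}^\infty\frac{n(r)}{r^2}\,dr
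\end{equation*}
and split the integral at $r=n/\tau$. The result is
\begin{equation}
\Big\langle\sum_l|\nu-\nu_l|^{-1}\Big\rangle\le(e+\log_2n)\,\tau .
\label{sum1}
\end{equation}

\subsection*{Minimum Rabi frequency}

By Eq.~(\ref{G}), $\Theta$ is a sum over $m$ and $\nu$ of the positive semidefinite matrices $\re[\eta_{i,m}\tilde f_i\,\eta_{j,m}\tilde f_j^*]$ with real weights. Collecting the positive weights in $X$ and the negative ones in $Y$ shows that $\Theta\prec\gamma$ with
\begin{equation}
\gamma_i=\sum_{m,\pm}\eta_{i,m}^2\int\frac{d\nu}{2\pi}\frac{|\tilde f_i(\nu)|^2}{|\nu\pm\omega_m|}.
\label{prof}
\end{equation}
Let $\mu_i$ be the largest value of $\eta_{i,m}^2$, where modes of equal frequency are summed. Equation~(\ref{sum1}) gives
\begin{equation}
\gamma_i\le2(e+\log_2N)\,\mu_i\,\tau^2\Omega_i^2 .
\label{general}
\end{equation}
This bound holds for any ion crystal. For the chain, (P1) gives $\mu_i\le C\eta^2/d_i$, which proves Result 1.

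We now prove the converse in Result 3. Draw the couplings independently and uniformly modulo $\pi$. A pulse that realizes $\hat U_J$ up to a global phase and single-qubit $\hat\sigma_i$ rotations has $\Theta_{ij}\equiv J_{ij}$ modulo $\pi/2$.

Consider the $D\asymp N^2$ couplings among the middle half of the ions. Let $\mathcal K\subset\mathbb R^D$ be the set of such matrices with nuclear norm at most $r$. A standard Gaussian $g\in\mathbb R^D$, read as a symmetric matrix, has mean operator norm at most $C\sqrt N$~\cite{Vershynin}. Hence $\mathbb E\sup_{\mathcal K}g\cdot\Theta\le Cr\sqrt N$. Urysohn's inequality~\cite{Pisier} states that $({\rm vol}\,\mathcal K)^{1/D}\le(C/D)\,\mathbb E\sup_{\mathcal K}g\cdot\Theta$, and this is at most $Cr/N^{3/2}$.

For $r=cN^{3/2}$, the probability that $J$ has a representative in $\mathcal K$ is therefore at most $(2/\pi)^D{\rm vol}\,\mathcal K\le2^{-D}$. Result 1 bounds the nuclear norm of the middle block by $C\ln N(\eta\tau\max_i\Omega_i)^2$, and the converse follows.

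\subsection*{Threshold in the gate duration}

The entries of $L$ are at most $C(1+|i-j|)^{-3}$. This decay survives matrix multiplication at the cost of a constant factor. The expansion of $(L-E)^{-1}$ in powers of $1/E$, also used for far-detuned gates in Ref.~\cite{Tang}, thus gives
\begin{equation}
|G_{ij}(\nu)|\le\frac{C\eta^2}{W|i-j|^3}\qquad\text{for }|E|>C_1,
\end{equation}
with an absolute constant $C_1$. These frequencies contribute no more to $\Theta_{ij}$ than the bound in Result 4.

For the remaining frequencies, $|\nu|$ lies within $r=CW$ of every mode. By (P2) and (P3), $\tilde f_i$ has at least $cN$ distinct zeros among the modes. Equation~(\ref{sum}) shows that these frequencies carry a fraction at most $2\cdot2^{-cN}e^{r\tau}$ of $\|\tilde f_i\|^2$. This is exponentially small in $N$ when $\tau/T_0$ is below a small constant.

We apply the Cauchy-Schwarz inequality to each mode in Eq.~(\ref{G}), with Eq.~(\ref{sum2}) for $f_j$. The remaining contribution is then at most $C\eta^2\tau^2\Omega_i\Omega_je^{-cN}$. Since $\tau e^{-cN}\le C/WN^3$, Result 4 follows.

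\section*{IV. Mode-Selective Multi-frequency Pulses}

In this section we construct, for $\tau\ge CT_0$, a robust pulse in which $z_i$ depends linearly on a freely chosen real vector $v_i=(p_i,q_i)$ with $p_i,q_i\in\mathbb R^{2N}$. It satisfies
\begin{gather}
\Theta_{ij}=p_i\cdot q_j+q_i\cdot p_j+v_i^T\mathcal E_{ij}v_j,\label{prog}\\
\Omega_i^2\le CN|v_i|^2/(\eta\tau)^2 .\label{power}
\end{gather}
The matrices $\mathcal E_{ij}$ depend only on the chain and on $\tau$, and obey
\begin{gather}
\|\mathcal E_{ij}\|\le CT_0/\tau,\label{err1}\\
(v_i^T\mathcal E_{ij}v_j)_{i\neq j}\prec\big(C\ln N\,(T_0/\tau)\,|v_i|^2\big)_i .\label{err2}
\end{gather}

\subsection*{Displacing a single mode}

For each $m\in\mathcal M$ we build a waveform $\psi_m$ that displaces mode $m$ only. It is the convolution of three factors, each with transform equal to one at $\omega_m$.

The first factor removes the other modes in $I$. Let $\Delta=c/T_0$ be the separation in (P3), and let $T_1=4\pi/\Delta$. By the Montgomery-Vaughan theorem~\cite{MV}, the Gram matrix of $\Delta$-separated exponentials on $[0,T_1]$ is at least $T_1-2\pi/\Delta=T_1/2$. The dual basis function $\chi_m$ therefore has $\tilde\chi_m(\omega_n)=\delta_{mn}$ for $\omega_n\in I$ and $\|\chi_m\|_2^2\le2/T_1$. In particular $|\tilde\chi_m|\le\sqrt2$.

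The second factor removes every other relevant frequency $\omega$, namely zero, all $-\omega_n$, and all $\omega_n\notin I$. It uses the concatenation of Green and Biercuk~\cite{Green}, and its transform is
\begin{equation}
\prod_\omega\tfrac12\big[1+e^{i\pi(\nu-\omega_m)/|\omega-\omega_m|}\big].
\end{equation}
All of these $\omega$ are at least $cW$ from $\omega_m$. The total delay is thus at most $CT_0$, however crowded the band edges are.

The third factor is the tone $e^{-i\omega_mt}$ under a triangular envelope of length $2T_1$ and unit area.

The result is supported in $[0,T]$ with $T\asymp T_0$. It satisfies $\tilde\psi_m(\omega_n)=\delta_{mn}$ and $\tilde\psi_m(-\omega_n)=\tilde\psi_m(0)=0$ for all $n$, and
\begin{equation}
|\tilde\psi_m(\nu)|\le C(1+T|\nu-\omega_m|)^{-2}.
\label{decay}
\end{equation}

We divide time into slots of length $T$. For $x\in\mathbb C^{\mathcal M}$, the waveform
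\begin{equation}
\Psi_sx=\sum_{m\in\mathcal M}x_me^{-i\omega_msT}\psi_m(t-sT)
\end{equation}
occupies slot $s$ and has transform $x_m$ at $\omega_m$. Let $I'$ be the neighborhood of the modes in $\mathcal M$ with half the width of that in (P3). Equation~(\ref{decay}) gives $\sum_m|\tilde\psi_m|\le C$, $\int|\tilde\psi_m|\le C/T$, and $\int_{\nu\notin I'}|\tilde\psi_m|^2\le C/TN^3$. By the Cauchy-Schwarz inequality,
\begin{equation}
\int|\widetilde{\Psi_sx}|^2\le\frac{C|x|^2}T,\qquad
\int_{\nu\notin I'}|\widetilde{\Psi_sx}|^2\le\frac{C|x|^2}{TN^2}.
\label{bessel}
\end{equation}
For different slots the kernel in Eq.~(\ref{B}) factorizes, and we obtain exactly
\begin{equation}
B_{ij}(\Psi_sx,\Psi_{s'}y)=\frac{{\rm sgn}(s-s')}2\sum_m\eta_{i,m}\eta_{j,m}\im(x_my_m^*).
\label{slots}
\end{equation}

\subsection*{Rectangles in phase space}

We drive all modes of $\mathcal M$ simultaneously around rectangular paths~\cite{SM,Milburn}. For ion $i$ the four sides are $P_i$, $iQ_i$, $-P_i$, $-iQ_i$, where $P_i,Q_i\in\mathbb R^{\mathcal M}$. Each side is divided equally among $2n$ consecutive slots. Summing Eq.~(\ref{slots}) over all pairs of distinct slots gives
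\begin{equation}
\sum_m\eta_{i,m}\eta_{j,m}(P_{i,m}Q_{j,m}+Q_{i,m}P_{j,m}).
\end{equation}
Each rectangle is closed, so successive rectangles have no cross terms.

We would like to divide the amplitudes by $\eta_{i,m}$, but an ion may sit near a node of a mode. The triples of (P2) avoid this. Assign one component $(p_i,q_i)$ of $v_i$ to a triple $(m_0,m_1,m_2)$. Choose $u_i\in\{0,1,2\}$ so that ion $i$ has $b_{i,m}^2\ge1/10N$ in both modes other than $m_{u_i}$.

In a first rectangle, ion $i$ drives these two modes with $(P_{i,m},Q_{i,m})=(p_i,q_i)/\eta_{i,m}$. This gives $(1+\delta_{u_iu_j})(p_iq_j+q_ip_j)$. In a second rectangle, it drives only mode $m_{u_i+1}$ (indices modulo 3) with $(p_i,-q_i)/\eta_{i,m}$. This gives $-\delta_{u_iu_j}(p_iq_j+q_ip_j)$. The sum is exactly $p_iq_j+q_ip_j$.

There are $cN$ triples, so a bounded number of rectangles handles all $2N$ components. This produces the first two terms of Eq.~(\ref{prog}). We can take $n\asymp\tau/T_0$, and the vector applied in each slot obeys
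\begin{equation}
|x_i|\le C\sqrt N\,|v_i|/\eta n .
\label{xi}
\end{equation}

Finally, we play the whole sequence twice, the second time multiplied by $i$. The two halves exert the forces $\re(e^{i\phi}z_i)$ and $-\im(e^{i\phi}z_i)$. Their phases add up to $B_{ij}(z_i,z_j)$, which does not depend on $\phi$. Each half has a transform that vanishes at $0$ and at all $\pm\omega_m$. The pulse is therefore robust without any further quadratic constraints. Equations~(\ref{bessel}) and (\ref{xi}) give Eq.~(\ref{power}).

\subsection*{Off-resonant contributions}

It remains to bound the terms with $s=s'$, which define $\mathcal E_{ij}$. Group the slots of each side in consecutive pairs, and set $h_i=\Psi_sx_i-\Psi_{s+1}x_i$. Within one side $\im(x_{i,m}x_{j,m}^*)=0$. By Eq.~(\ref{slots}), the two same-slot terms of a pair therefore add up to $B_{ij}(h_i,h_j)$.

The waveform $h_i$ is closed and has duration $2T$, so Eq.~(\ref{G}) and the sum rule apply to it. Equations~(\ref{sum2}) and (\ref{bessel}) give $\int|\tilde h_i|^2/\rho^2\le CT|x_i|^2$. The Cauchy-Schwarz inequality then gives
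\begin{equation}
\int\frac{|\tilde h_i|^2}\rho\le C|x_i|^2,\qquad\int_{\nu\notin I'}\frac{|\tilde h_i|^2}\rho\le\frac{C|x_i|^2}N .
\label{hrho}
\end{equation}
In $I'$ we use (P3). Elsewhere we use $|G_{ij}|\le C\eta^2/\rho$, which follows from $\sum_m|b_{i,m}b_{j,m}|\le1$. Thus $|B_{ij}(h_i,h_j)|\le C\eta^2|x_i||x_j|/N$. Summing over the $O(n)$ pairs with Eq.~(\ref{xi}) proves Eq.~(\ref{err1}).

For Eq.~(\ref{err2}) we evaluate Eq.~(\ref{prof}) with $h_i$ in place of $f_i$, in three parts.
\begin{itemize}
\item Frequencies outside $I'$ contribute at most $C\eta^2|x_i|^2/N$, by Eq.~(\ref{hrho}).
\item For $\nu\in I'$, poles outside $I$ are at least $cW$ away. They contribute at most $C\eta^2|x_i|^2/WT\le C\eta^2|x_i|^2/N$.
\item Poles inside $I$ have $\eta_{i,m}^2\le C\eta^2/N$. They contribute at most $C\eta^2|x_i|^2\ln N/N$, by Eq.~(\ref{sum1}).
\end{itemize}
Summing over the pairs proves Eq.~(\ref{err2}).

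\section*{V. Exact Multi-qubit Gates}

\subsection*{Near-optimal Rabi frequency for each target}

Let $J\prec\gamma$, and take $\tau\ge CT_0\ln N$ so that the right side of Eq.~(\ref{err2}) is at most $|v_i|^2/2$. Let $\mathcal S$ be the compact convex set of positive semidefinite pairs $(X,Y)$ with $X_{ii}+Y_{ii}\le2\gamma_i$.

For such a pair, let $p_i$ and $q_i$ be the $i$th columns of $(X^{1/2}+Y^{1/2})/\sqrt2$ and $(X^{1/2}-Y^{1/2})/\sqrt2$, padded with zeros. Then $|v_i|^2=X_{ii}+Y_{ii}$. Off the diagonal, Eq.~(\ref{prog}) reads
\begin{equation}
\Theta=X-Y+\mathcal E(X,Y),\qquad\mathcal E(X,Y)\prec\gamma,
\end{equation}
and $\mathcal E(X,Y)$ is continuous.

Map $(X,Y)$ to the set of all $(X',Y')\in\mathcal S$ for which $X'-Y'=J-\mathcal E(X,Y)$ off the diagonal. This set is convex, and it is nonempty because $J-\mathcal E\prec2\gamma$. The map has a closed graph, so it has a fixed point by Kakutani's theorem~\cite{Kakutani}. At the fixed point $\Theta=J$, and Eq.~(\ref{power}) completes the proof of Result 2.

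This argument is not an algorithm, but a slightly longer gate can be computed directly. Apply the construction to $J$, then to the remaining error, and so on for $K$ rounds. The target in round $l=1,\dots,K$ is $\prec2^{1-l}\gamma$, and a semidefinite program supplies its $X,Y$. Give round $l$ the duration $\tau/2K+\tau/4l^2$. For $\tau\ge CKT_0\ln N$, the bound of Result 2 still holds because $\sum_ll^22^{-l}$ converges. The final error in $J_{ij}$ is at most $2^{-K}\sqrt{\gamma_i\gamma_j}$.

\subsection*{Every gate in linear time}

For Result 3 we use only Eq.~(\ref{err1}), with $\tau/T_0$ large enough that $\|\mathcal E_{ij}\|\le\epsilon=1/40$.

We first randomize the target. Let $Z$ have independent couplings, uniform on $[-\pi/2,\pi/2)$, and let $Z'$ be $J-Z$ reduced modulo $\pi$ to the same interval. Then $\hat U_J=\pm\hat U_Z\hat U_{Z'}$, and $Z'$ has the same distribution as $Z$. It is therefore enough to realize $Z$ with high probability in half the time.

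As in Ref.~\cite{EASE}, we fix the drives one ion at a time. The new element is a random component that keeps every linear system well conditioned. Put $A=(2N)^{1/4}$. At step $j$, draw a unit vector $o_j\in\mathbb R^{2N}$ uniformly from the orthogonal complement of $O_j=(o_1,\dots,o_{j-1})$, and set
\begin{equation}
p_j=Ao_j,\qquad q_j=O_jy_j .
\end{equation}
For $i<j$ we then have $q_i\cdot p_j=0$ and $p_i\cdot q_j=A(y_j)_i$.

Let $F_j=(F_j',F_j'')$ be the matrix with rows $v_i^T\mathcal E_{ij}$, $i<j$, split into its $p$ and $q$ blocks. Let $Z_j=(Z_{ij})_{i<j}$. The conditions $\Theta_{ij}=Z_{ij}$ for $i<j$ become
\begin{equation}
(A+F_j''O_j)\,y_j=Z_j-AF_j'o_j .
\label{lin}
\end{equation}
If $\|F_j\|\le A/2$, the matrix on the left has an inverse of norm at most $2/A$. Then $|y_j|\le(1+\pi/\sqrt2)A$, and so $|v_j|^2\le17\sqrt N$. If $\|F_j\|>A/2$, we record a failure and set $v_j=0$.

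In either case $v_j=M_jo_j+M_j'Z_j$. The matrices $M_j,M_j'$ are fixed by the earlier steps, with $\|M_j\|^2\le2A^2$ and $\|M_j'\|^2\le4/A^2=2A^2/N$. Given the earlier steps, $o_j$ and $Z_j$ are independent, with $\mathbb Ee^{u\cdot o_j}\le e^{|u|^2/2N}$ and $\mathbb Ee^{u\cdot Z_j}\le e^{|u|^2/2}$. Hence
\begin{equation}
\mathbb E\big[e^{u\cdot v_j}\,\big|\,\text{earlier steps}\big]\le e^{2A^2|u|^2/N}.
\end{equation}

For fixed unit vectors $w,u$, we apply this bound successively to the terms of $w^TF_ju=\sum_{i<j}w_i\,v_i^T\mathcal E_{ij}u$. This gives $\mathbb Ee^{s\,w^TF_ju}\le e^{2A^2\epsilon^2s^2/N}$ for all $s$, and so
\begin{equation}
\Pr[w^TF_ju>A/4]\le e^{-N/128\epsilon^2}=e^{-12.5N}.
\end{equation}
The two unit spheres have $1/4$-nets of sizes at most $9^N$ and $9^{4N}$, and $\|F_j\|$ is at most twice the maximum over the nets~\cite{Vershynin}. Since $9^5<e^{11}$, the probability of any failure is below $Ne^{-3N/2}$.

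Both $Z$ and $Z'$ are thus realized exactly with probability at least $1-2Ne^{-3N/2}$. Equation~(\ref{power}) gives Eq.~(\ref{R3}), which completes Result 3.

\subsection*{Comments on the empirical scaling laws}

For nonnegative couplings $|J|=J$, and Eq.~(\ref{nuclaw}) is the conjecture (\ref{conj}) up to a factor $O(\sqrt{\ln N})$. For mixed signs the absolute value must be removed. Take a symmetric Sylvester-Hadamard matrix of order $n$, with $N/4<n\le N/2$. Delete its diagonal, multiply by $\pi/8$, and place it on the central ions. Then
\begin{equation}
\|J\|_*\ge\tfrac\pi8(n^{3/2}-n),\qquad\|\,|J|\,\|_*=\tfrac\pi4(n-1).
\end{equation}
Equation~(\ref{conj}) is therefore too small by a factor of at least $cN^{1/4}/\sqrt{\ln N}$.

Results 3 and 4 account for the minimal gate time seen in Ref.~\cite{Peleg}. At $\tau=CT_0$, every gate is possible with $\eta\Omega_i\le CWN^{-1/4}$, which decreases as the chain grows. At $\tau\le cT_0$, a single coupling of order one between ions $N/2$ sites apart requires $\eta\max_i\Omega_i\ge cWN$. Table~\ref{tab} collects the comparison.

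\begin{table*}
\caption{Scaling of programmable multi-qubit gates on an equidistant chain. Power bounds are in units of $(\eta\tau)^{-2}$ and omit constant factors. The last two rows refer to gates on the inner ions with $\tau\ge CT_0\ln N$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Quantity&Earlier status&Lower bound&Upper bound\\
\hline
Duration at fixed $\eta\Omega/W$, long-range gates&$\propto N$, numerical~\cite{Peleg}&$N/W$&$N/W$\\
$\max_i\Omega_i^2$, typical gate, $\tau\ge CT_0$&no guarantee~\cite{EASE,Diaz}&$N^{3/2}/\ln N$&$N^{3/2}$\\
$\max_i\Omega_i^2$, given $J$&left to optimization~\cite{Cai}&$N\Gamma(J)/\ln N$&$N\Gamma(J)$\\
$\sum_i\Omega_i^2$, given $J$&$N\|\,|J|\,\|_*$, conjectured~\cite{Peleg}&$N\|J\|_*/\ln N$&$N\|J\|_*$
\end{tabular}
\end{ruledtabular}
\end{table*}

\section*{VI. Normal Modes of the Chain}

The modes of an equidistant chain are known to be approximately sinusoidal~\cite{Kyprianidis}. We need estimates that are uniform in $N$, and we derive them for the full Coulomb interaction.

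\subsection*{Comparison with a reflected chain}

The infinite chain has the dispersion relation $\lambda(\kappa)=2\sum_{r\ge1}(1-\cos r\kappa)/r^3$, for which
\begin{equation}
\lambda''(\kappa)=-2\ln[2\sin(\kappa/2)].
\end{equation}
It increases strictly on $[0,\pi]$, and $\lambda(\pi)<4.21$. For small $\kappa$, the quantities $\lambda''$, $\lambda'/\kappa$ and $\lambda/\kappa^2$ are all $\asymp\ln(1/\kappa)$.

Let $L_0$ be the infinite-chain operator acting on vectors extended by reflection at both ends. Its eigenvalues are $\lambda_k=\lambda(\kappa_k)$ with $\kappa_k=\pi k/N$. Its eigenvectors are $c_0=N^{-1/2}$ and $c_k(i)=\sqrt{2/N}\cos\kappa_k(i-\frac12)$. We have
\begin{equation}
L=L_0-\partial^T\partial,\qquad(\partial x)_{ij}=\sqrt{h_{ij}}\,(x_i-x_j)\quad(i<j),
\end{equation}
where $h_{ij}$ sums the inverse cubes of the distances from $i$ to the images of $j$.

These distances form four progressions of step $2N$, starting at $i+j-1$, $2N+1-i-j$ and $2N\pm|i-j|$. Hence $h_{ij}\le5|i-j|^{-3}$. This gives $\partial^T\partial\le5L$, or equivalently $\partial^T\partial\le\frac56L_0$.

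For $y$ even or odd under reflection of the chain, the same list of distances gives $\|\partial y\|^2\le C\sum_{i,j}(y_i-y_j)^2/(i+j)^3$. Since $\sum_nn^{-2}\min(1,\delta n)^2\le C\delta$, we obtain for $k,l\ge1$ with $k-l$ even
\begin{equation}
\|\partial c_k\|^2\le\frac{C\kappa_k}N,\qquad\|\partial(c_k-c_l)\|^2\le\frac{C|\kappa_k-\kappa_l|}N .
\label{holder}
\end{equation}

\subsection*{Long-wavelength modes}

Let $m\ge1$ with $\kappa=\kappa_m\le\kappa_*$. Here $\kappa_*$ is a small absolute constant, and the constants up to Eq.~(\ref{cos}) do not depend on it. Put $\Lambda=\ln(1/\kappa)$ and $g=\pi\lambda'(\kappa)/N$, so that $Ng\asymp\kappa\Lambda$.

Let $\mathcal D_m$ be the set of complex $E$ for which $\lambda_m$ is a nearest level and
\begin{equation}
\tfrac14(\lambda_m-\lambda_{m-1})\le|E-\lambda_m|\le\lambda_{m+1}-\lambda_m .
\end{equation}
Both limits are $\asymp g$, and $|E-\lambda_k|\ge|\lambda_m-\lambda_k|/2$ on $\mathcal D_m$. We split $R_0=(L_0-E)^{-1}$ into a low part, $k\le\Lambda m$, and a high part.

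\emph{Low part.} For $n=k-m\ne0$ we have $|\lambda_k-E|\ge cg|n|(k+m)/m$. For $0<|n|\le m/2$, Taylor expansion gives
\begin{equation}
\frac1{\lambda_k-E}=\frac1{gn}+O\Big(\frac1{gn^2}+\frac1{gm}\Big).
\label{taylor}
\end{equation}
Let each of $\alpha_k,\beta_k$ stand either for $c_k(i)$ at some fixed ion or for the vector $\partial c_k/\sqrt\kappa$. By Eq.~(\ref{holder}), their squared norms are at most $C\max(1,k/m)/N$. We claim that
\begin{equation}
\Big\|\sum_{k\le\Lambda m}\frac{\alpha_k\beta_k^T}{\lambda_k-E}\Big\|\le\frac{C\ln\Lambda}{Ng}.
\label{low}
\end{equation}
The term $n=0$, the terms $|n|>m/2$, and the error in Eq.~(\ref{taylor}) satisfy this bound when summed in absolute value.

In the remaining sum, replace $\partial c_k$ by $\partial c_m$ for even $n$ and by $\partial c_{m+1}$ for odd $n$. By Eq.~(\ref{holder}) this costs at most $(C/Ng)\sum_n\sqrt{|n|/m}/|n|\le C/Ng$. What is left is a bounded number of terms of norm at most $C/Ng$, each multiplied by a sum $\sum_ne^{in\theta}/n$ over the even or the odd $n$ with $0<|n|\le m/2$. These sums are uniformly bounded, because the partial sums of $\sum_n\sin(n\theta)/n$ are. This proves Eq.~(\ref{low}).

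\emph{High part.} Here $|E|\le C\lambda_k/\Lambda^2$, so $|\lambda_k-E|\ge0.95\lambda_k$. Together with $\partial^T\partial\le\frac56L_0$, this gives $\|\partial R_0^{\rm hi}\partial^T\|\le0.88$. It also gives, with $e_i$ the $i$th unit vector,
\begin{equation}
|(R_0^{\rm hi})_{ij}|+\|\partial R_0^{\rm hi}e_i\|^2\le\frac CN\sum_{k>\Lambda m}\frac1{\lambda_k}\le\frac C{\kappa\Lambda^2}.
\end{equation}
In the last step we used $\lambda(s)\ge cs^2\Lambda$ for $s\le\sqrt\kappa$, and $\lambda(s)\ge cs^2$ otherwise.

Adding the two parts, we find for small enough $\kappa_*$
\begin{equation}
\|\partial R_0\partial^T\|\le0.9,\qquad\|\partial R_0e_i\|^2\le\frac{C\ln^2\Lambda}{\Lambda Ng}.
\end{equation}
For $0\le t\le1$, the resolvent of $L_0-t\partial^T\partial$ therefore exists on $\mathcal D_m$ and equals
\begin{equation}
R_t=R_0+tR_0\partial^T(1-t\,\partial R_0\partial^T)^{-1}\partial R_0 .
\end{equation}
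The entries of $R_1-R_0$ are at most $C\ln^2\Lambda/\Lambda Ng$.

By continuity in $t$, the inner circle of $\mathcal D_m$ encloses exactly one eigenvalue $E_m$ of $L$. No eigenvalue lies between consecutive circles, and only $E_0=0$ lies below the first. Integrating $R_1-R_0$ around the circle gives, for every ion,
\begin{equation}
\big|Nb_{i,m}^2-2\cos^2\kappa_m(i-\tfrac12)\big|\le C\ln^2\Lambda/\Lambda .
\label{cos}
\end{equation}
We fix $\kappa_*$ so that the right side is below $1/40$. This proves (P1) for these modes.

For (P2), take the triples $(m,2m,4m)$ with $\kappa_*/16\le\kappa_m<\kappa_*/8$. If $|\cos x|<1/4$, then $|\cos2x|>7/8$ and $\cos4x>1/2$. At most one of the three cosines can thus be below $1/4$ in modulus. In the other two modes, Eq.~(\ref{cos}) gives $Nb_{i,m}^2\ge1/8-1/40=1/10$.

For (P3), let $I$ correspond to $\lambda(\kappa_*/32)\le E\le\lambda(3\kappa_*/4)$. There $g\asymp1/N$, so the levels are separated by at least $c/N$ and $|(R_1)_{ij}|\le C$ on $\mathcal D_m$. Inside the circle, the maximum principle gives $|(E-E_m)(R_1)_{ij}|\le C/N$. Since $|d\nu/dE|\asymp W$, (P3) follows.

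\subsection*{The remaining modes}

It remains to prove (P1) for a unit eigenvector $x$ with eigenvalue $E=\lambda(\kappa)$, $\kappa_*/2\le\kappa\le\pi$. Extend $x$ by zero, and let $y$ be the result of applying the infinite-chain operator minus $E$.

Inside the chain $y_n=V_nx_n$, where $V_n=\sum_{j\notin[1,N]}|n-j|^{-3}\le C/d_n^2$. Outside it, $y_n=-\sum_jx_j/|n-j|^3$. Hence $\|y\|_1\le2\sum_nV_n|x_n|\le C$.

The sequence $w_n=2x_n\cos\kappa-x_{n+1}-x_{n-1}$ is the convolution of $y$ with the Fourier coefficients $u_n$ of
\begin{equation}
u(s)=\frac{2(\cos\kappa-\cos s)}{\lambda(s)-\lambda(\kappa)} .
\end{equation}
Away from $s=0$, $\lambda$ is a smooth function of $\cos s$ with nonzero derivative. This includes $s=\pi$, because $\lambda''(\pi)\neq0$. Thus $u$ is smooth there, uniformly in $\kappa$. Near $s=0$ the denominator is bounded away from zero and $\lambda''$ is square integrable. It follows that $|u|\le C$ and $\sum_nn^4u_n^2\le C$.

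We may assume $d_i\ge8$, and we set $D=\lfloor d_i/4\rfloor$. The part of $y$ within $2D$ of ion $i$ has $\ell^2$ norm at most $C/D^2$. The rest reaches the sites within $D$ of ion $i$ only through the tail $|n|\ge D$ of $u_n$, whose $\ell^2$ norm is at most $C/D^2$. On these sites $w$ therefore has $\ell^2$ norm at most $C/D^2$, and $\ell^1$ norm at most $CD^{-3/2}$.

Solving the recurrence outward from $i$, with $|\sin n\kappa/\sin\kappa|\le n$, gives for $0\le n\le D$
\begin{equation}
\tfrac12(x_{i+n}+x_{i-n})=x_i\cos n\kappa+O(D^{-1/2}).
\end{equation}
The left side has $\ell^2$ norm at most one. Moreover $\sum_{n=0}^D\cos^2n\kappa\ge cD$, because $\cos n\kappa$ and $\cos2n\kappa$ cannot both be small. Hence $x_i^2\le C/D$, which completes (P1).

\section*{VII. Conclusion and Outlook}

We have determined the resources that the multi-frequency method needs on a long equidistant chain. A duration linear in $N$ suffices for every Ising gate, and it is necessary for long-range gates at moderate Rabi frequency. The Rabi frequency is fixed within a factor $O(\sqrt{\ln N})$ for almost every gate in linear time, and for each gate on the inner ions in a time longer by a factor $\ln N$. Insensitivity to the initial phase costs only a constant factor. Equation~(\ref{general}) applies to any crystal, and the constructions apply to any crystal with comparable $\eta_m$, frequencies of at least order $W$, and properties (P2) and (P3).

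The results have several limitations. They are statements about the Lamb-Dicke Hamiltonian with exactly closed trajectories, and they bound the root-mean-square Rabi frequency rather than its peak. The constants, including the smallest $N$ covered, have not been optimized and are very large. The pulses therefore establish scaling laws, and they are not meant to replace numerical optimization for present chain lengths. Removing the two logarithms, sharpening the lower bound for the end ions, and treating harmonically confined chains remain open.

\end{document}
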